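\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tmu}{\tilde{\mu}_n}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Artin map formula for Kim's invariant without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor which expresses Kim's invariant of a cyclic unramified Kummer extension $K/F$ as an Artin symbol. The three-cocycle defining the invariant is the coboundary of an explicit two-cochain with values in $K^*$, and the formula is read off from the divisor of this cochain. No duality theorem is used. As an application, for every odd prime $n$ we construct non-trivial invariants for $\Z/n$ over infinitely many fields of degree $2(n-1)$.
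\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The subject of this note is the formula of F.~M.~Bleher, T.~Chinburg, R.~Greenberg, M.~Kakde, G.~Pappas and M.~J.~Taylor \cite[Thm.~1.3]{BCG} for the arithmetic Chern--Simons invariant of M.~Kim \cite{Kim}. We will deduce it directly from the definition of the invariant.

Fix $n>1$, and let $F$ be a totally complex number field containing the group $\tmu$ of all $n^{th}$ roots of unity. (The absence of real places is automatic if $n>2$. For $n=2$ it is required by the invariant map below, and it is also in force in \cite[\S5]{BCG}.) Put $X=\Spec(O_F)$. A continuous surjection $f:\pi_1(X)\to G=\Z/n$ cuts out an unramified extension $K/F$ and identifies $\Gal(K/F)$ with $G$. Write $\sigma$ for the automorphism corresponding to $1$, and $\Art:Cl(O_F)\to G$ for the Artin map. The \v{C}ech cohomology of the cover $Y=\Spec(O_K)$ of $X$ gives maps $f_X^*:H^i(G,\tmu)\to H^i(X,\mu_n)$. Kim's invariant of a class $c\in H^3(G,\tmu)$ is
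\[
S(f,c)=\inv_n(f_X^*c)\in\Z/n,
\]
where $\inv_n$ is the invariant map, whose definition we recall in \S\ref{s:divisors}.

Let $c_1\in H^1(G,\Z/n)$ be the identity of $G$. The boundary maps of the sequences
\[
1\to (K^*)^n\to K^*\to K^*/(K^*)^n\to 1
\quad\text{and}\quad
1\to\tmu\to K^*\to (K^*)^n\to 1
\]
compose to a homomorphism
\begin{equation}
\label{eq:boundary}
(K^*/(K^*)^n)^G\to H^1(G,(K^*)^n)\to H^2(G,\tmu).
\end{equation}
The theorem of \cite{BCG}, together with the exactness statement that precedes it there, is as follows. We do not need to assume that $c_2$ is a generator.

\begin{theorem}
\label{thm:main}
The map \eqref{eq:boundary} is surjective, and its kernel is the image of $F^*$. Let $c_2\in H^2(G,\tmu)$ be the image of $\gamma(K^*)^n$. Then $\Norm_{K/F}(\gamma)O_F=I^n$ for a fractional ideal $I$ of $F$. The class $[I]\in Cl(O_F)$ is killed by $n$ and is determined by $c_2$, and
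\begin{equation}
\label{eq:main}
S(f,c_1\cup c_2)=\inv_n(f_X^*c_1\cup f_X^*c_2)=\Art([I]).
\end{equation}
\end{theorem}

To describe the proof, we introduce the carrying cocycle $u:G\times G\to\Z$, given by
\[
u(\sigma^i,\sigma^j)=\left\lfloor\frac{i+j}{n}\right\rfloor
\quad\text{for}\quad 0\le i,j<n.
\]
It is the coboundary of the $\Q$-valued cochain $\sigma^i\mapsto i/n$, and cup product with its class is the periodicity isomorphism in the Tate cohomology of $G$ \cite[VIII, \S4]{Serre}. Hence $\zeta\mapsto[\zeta^u]$ and $\zeta\mapsto c_1\cup[\zeta^u]$ are isomorphisms from $\tmu$ onto $H^2(G,\tmu)$ and $H^3(G,\tmu)$, respectively.

If $c_2=[\zeta^u]$, a telescoping product shows that $\Norm_{K/F}(\gamma)=\beta^n$ for an element $\beta\in K^*$ with $\sigma(\beta)=\zeta\beta$; see \S\ref{s:gamma}. This reduces \eqref{eq:main} to the next statement.

\begin{theorem}
\label{thm:kummer}
Suppose $\zeta\in\tmu$ and $\beta\in K^*$ satisfy $\sigma(\beta)=\zeta\beta$. Then $\beta O_K=IO_K$ for a unique fractional ideal $I$ of $F$, and $S(f,c_1\cup[\zeta^u])=\Art([I])$.
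\end{theorem}

The proof in \S\ref{s:proof} rests on two identities of cochains on $G$:
\[
d(\beta^u)=c_1\cup\zeta^u
\quad\text{and}\quad
\mathrm{div}(\beta^u)=u\cdot I.
\]

The argument in \cite[\S\S3--7]{BCG} uses Artin--Verdier duality, an idelic presentation of $H^2(X,\mu_n)$ coming from a spectral sequence, and a comparison of duality pairings with Hilbert symbols. The shortest earlier route we know is that of H.~Chung, D.~Kim, M.~Kim, G.~Pappas, J.~Park and H.~Yoo \cite[Thm.~4.1]{Link}. They compute the Artin--Verdier dual of a Bockstein map on Ext groups, and then appeal to the identification of the duality pairing with Artin reciprocity. Up to normalization, the \emph{statement} of Theorem \ref{thm:kummer} is theirs. E.~Ahlqvist and M.~Carlson \cite{AC} obtained the corresponding criterion in terms of a Kummer generator from their calculation, by duality, of the ring $H^*(X,\Z/n)$. H.~Hirano \cite{Hirano} treated fields with real places, and related identities appear in \cite{LST} and \cite[\S3]{SW}. What we contribute is the proof, which needs neither duality nor its compatibility with reciprocity, and involves no description of $H^2(X,\mu_n)$.

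Two of the ideas have precedents. Computing $S(f,c)$ by trivializing a three-cocycle is the method of \cite{CSII}, where the Galois group is enlarged by allowing ramification and the result is compared with local trivializations. We keep the group $G$ and enlarge the coefficients to $K^*$. The last step of our calculation is the classical evaluation of the invariant of an unramified cyclic algebra \cite[XIV, \S1]{Serre}.

The formula is applied in \cite[Thm.~1.2]{BCG} to find infinitely many fields with both trivial and non-trivial invariants. Theorem \ref{thm:kummer} also shortens that construction, and gives the following sharper result, proved in \S\ref{s:examples}.

\begin{theorem}
\label{thm:examples}
Let $k$ be a totally complex number field containing $\tmu$, and let $c$ generate $H^3(G,\tmu)$.
\begin{enumerate}
\item[i.] Infinitely many quadratic extensions $F$ of $k$ admit a surjection $f_2:\pi_1(X)\to G$ such that $S(f_2,c)$ has order $n$.
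\item[ii.] There is an extension $k'/k$ of degree at most $2$ such that infinitely many quadratic extensions $F$ of $k'$ admit both such an $f_2$ and a surjection $f_1$ with $S(f_1,c)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Rem.~1.14]{BCG} the authors ask for non-trivial invariants with $n$ prime and $n\nmid[F:\Q]$. For every odd prime $n$, part (i) with $k=\Q(\tmu)$ supplies examples of degree $2(n-1)$.
\end{remark}

\section{Divisors, boundary maps and $H^3(X,\Gm)$}
\label{s:divisors}

This section recalls the definition of $\inv_n$ and one formal property of $f_X^*$.

Let $\iota$ be the inclusion of the generic point of $X$, and let $\iota_\fp$ be that of a closed point $\fp$, with residue field $\kappa(\fp)$. The divisor sequence of \'etale sheaves on $X$ is
\begin{equation}
\label{eq:div}
0\to\Gm\to\iota_*\Gm\xrightarrow{\ \mathrm{div}\ }\mathcal{D}=\bigoplus_\fp\iota_{\fp*}\Z\to0.
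\end{equation}
Here $(\iota_*\Gm)(Y)=K^*$, while $\mathcal{D}(X)\subset\mathcal{D}(Y)$ are the groups of fractional ideals of $F$ and $K$.

We have $H^2(X,\mathcal{D})=\bigoplus_\fp H^2(\kappa(\fp),\Z)$. If $\delta$ is the boundary map of $0\to\Z\to\Q\to\Q/\Z\to0$, each element of $H^2(\kappa(\fp),\Z)$ equals $\delta\chi$ for a unique character $\chi\in H^1(\kappa(\fp),\Q/\Z)$. One sets $\inv_\fp(\delta\chi)=\chi(\Frob_\fp)$, where $\Frob_\fp$ is the arithmetic Frobenius. The boundary map $\partial:H^2(X,\mathcal{D})\to H^3(X,\Gm)$ of \eqref{eq:div} is surjective, and the isomorphism $\inv:H^3(X,\Gm)\to\Q/\Z$ is defined by
\begin{equation}
\label{eq:inv}
\inv(\partial y)=\sum_\fp\inv_\fp(y_\fp)
\quad\text{for}\quad y=(y_\fp)_\fp\in H^2(X,\mathcal{D}).
\end{equation}
See \cite[II, Prop.~2.1 and its proof]{ADT}, and compare \cite[\S2]{Mazur}. Finally, $\inv_n$ is the composition of $H^3(X,\mu_n)\to H^3(X,\Gm)$ with $\inv$, followed by the identification $\frac1n\Z/\Z=\Z/n$. These conventions fix all signs.

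For an \'etale sheaf $A$ on $X$, the \v{C}ech complex of $Y\to X$ is the complex $C^\bullet(G,A(Y))$ of inhomogeneous cochains \cite[III, Ex.~2.6]{Milne}. The resulting maps $f_X^*:H^i(G,A(Y))\to H^i(X,A)$ are natural in $A$ and respect cup products. They also respect boundary maps, in the following standard sense.

\begin{lemma}
\label{lem:cech}
Let $0\to A\to B\to C\to0$ be an exact sequence of \'etale sheaves on $X$, with boundary map $\partial$. Suppose the image $\bar b\in C^i(G,C(Y))$ of a cochain $b\in C^i(G,B(Y))$ is a cocycle. Then $db$ has values in $A(Y)$, and $f_X^*[db]=\partial f_X^*[\bar b]$.
\end{lemma}

\begin{proof}
The first claim is left exactness of sections. Choose a short exact sequence of injective resolutions of $A$, $B$, $C$, apply $C^\bullet(G,(\,\cdot\,)(Y))$, and take total complexes. Since injective sheaves have no higher \v{C}ech cohomology, we get a short exact sequence of complexes which computes the long exact sequence of \'etale cohomology. The maps $f_X^*$ are induced by the inclusions of the three \v{C}ech complexes in these total complexes. As $b$ lifts $\bar b$, the formula is now the definition of $\partial$.
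\end{proof}

\section{Analysis of $\Norm_{K/F}(\gamma)$}
\label{s:gamma}

The coset of $\gamma\in K^*$ modulo $(K^*)^n$ is $G$-invariant exactly when $\sigma(\gamma)/\gamma$ is an $n^{th}$ power. The telescoping in the next proof is the kind familiar from Kolyvagin's derivative operator.

\begin{lemma}
\label{lem:norm}
Suppose $\sigma(\gamma)/\gamma=x^n$ with $\gamma,x\in K^*$, and put $\zeta=\Norm_{K/F}(x)$. Then $\zeta\in\tmu$, and \eqref{eq:boundary} sends $\gamma(K^*)^n$ to $[\zeta^u]$. Moreover, there is a $\beta\in K^*$ such that
\[
\beta^n=\Norm_{K/F}(\gamma)\quad\text{and}\quad\sigma(\beta)=\zeta\beta.
\]
\end{lemma}

\begin{proof}
Put $x_0=1$ and $x_i=x\,\sigma(x)\cdots\sigma^{i-1}(x)$ for $i\ge1$. Then
\[
x_i^n=\sigma^i(\gamma)/\gamma,\qquad
x_i\,\sigma^i(x_j)=x_{i+j},\qquad
x_{i+n}=\zeta x_i.
\]
In particular $\zeta^n=x_n^n=1$. By the first identity, the image of $\gamma(K^*)^n$ under \eqref{eq:boundary} is represented by the coboundary of the cochain $\sigma^i\mapsto x_i$, $0\le i<n$. By the other two, this coboundary is $\zeta^u$. Now let $\beta=\gamma\,x_0x_1\cdots x_{n-1}$. Then
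\[
\beta^n=\prod_{i=0}^{n-1}\gamma x_i^n=\prod_{i=0}^{n-1}\sigma^i(\gamma)
\quad\text{and}\quad
\sigma(\beta)=\gamma x^n\prod_{i=0}^{n-1}\frac{x_{i+1}}{x}=\gamma\,x_1\cdots x_n=\zeta\beta.
\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:kummer}}
\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:kummer}]
The ideal $\beta O_K$ is $G$-stable and $K/F$ is unramified, so $\beta O_K=IO_K$ for a unique $I$. Put $c=c_1\cup[\zeta^u]$, and consider the cochain $b=\beta^u\in C^2(G,K^*)$. Since $u$ is a cocycle,
\begin{align*}
(db)(g_1,g_2,g_3)
&=g_1(\beta)^{u(g_2,g_3)}\,\beta^{-u(g_1g_2,g_3)+u(g_1,g_2g_3)-u(g_1,g_2)}\\
&=\bigl(g_1(\beta)/\beta\bigr)^{u(g_2,g_3)}
=\zeta^{c_1(g_1)\,u(g_2,g_3)}.
\end{align*}
This is the cup product cocycle representing $c$. On the other hand, $\mathrm{div}(b)=u\cdot I$ is the image of $u$ under the morphism of sheaves $\Z\to\mathcal{D}$ which sends $1$ to $I$. By Lemma \ref{lem:cech} applied to \eqref{eq:div}, the image of $f_X^*c$ in $H^3(X,\Gm)$ is therefore $\partial y$, where $y=f_X^*[u\cdot I]$ has components
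\[
y_\fp=\ord_\fp(I)\cdot\iota_\fp^*f_X^*[u].
\]
Recall that $u$ is the coboundary of a $\Q$-valued lift of $c_1/n:G\to\Q/\Z$. So the same lemma gives $f_X^*[u]=\delta(f/n)$, and hence $\inv_\fp(y_\fp)=\ord_\fp(I)f(\Frob_\fp)/n$. By \eqref{eq:inv},
\[
S(f,c)=\sum_\fp\ord_\fp(I)\,f(\Frob_\fp)=\Art([I]).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\gamma$, take $x$, $\zeta$ and $\beta$ as in Lemma \ref{lem:norm}, so that $c_2=[\zeta^u]$. Let $I$ be the ideal with $IO_K=\beta O_K$. Then $I^n=\beta^nO_F=\Norm_{K/F}(\gamma)O_F$, so $[I]$ is killed by $n$. The class $c_2$ determines $\zeta$, and $\zeta=\sigma(\beta)/\beta$ determines $\beta$ up to a factor in $F^*$. Thus $c_2$ determines $[I]$. The first equality in \eqref{eq:main} holds because $f_X^*$ respects cup products, and the value $\Art([I])$ is given by Theorem \ref{thm:kummer}.

It remains to find the image and kernel of \eqref{eq:boundary}. As in \cite{BCG}, we use Hasse's theorem that in a cyclic extension, an element which is a local norm everywhere is a global norm. Since $K/F$ is unramified, it shows that every $\zeta\in\tmu$ equals $\Norm_{K/F}(x)$ for some $x$. Then $x^n=\sigma(\gamma)/\gamma$ for some $\gamma$ by Hilbert's Theorem 90, and Lemma \ref{lem:norm} shows that $\gamma(K^*)^n$ maps to $[\zeta^u]$. This proves surjectivity. If $\gamma(K^*)^n$ is in the kernel, then $\Norm_{K/F}(x)=1$, so $x=\sigma(z)/z$ for some $z\in K^*$ and $\gamma z^{-n}\in F^*$. Conversely, for $\gamma\in F^*$ we may take $x=1$.
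\end{proof}

\section{Proof of Theorem \ref{thm:examples}}
\label{s:examples}

Suppose $a\in O_F$ satisfies
\begin{equation}
\label{eq:conditions}
a\equiv1\bmod n^3,\qquad aO_F=I^n,\qquad [F(a^{1/n}):F]=n.
\end{equation}
The extension $F(a^{1/n})/F$ splits at the primes dividing $n$ by Hensel's lemma, and it is unramified elsewhere because $aO_F=I^n$. So it is cut out by a surjection $f:\pi_1(X)\to G$. For $\beta=a^{1/n}$ the root of unity $\zeta=\sigma(\beta)/\beta$ is primitive, so $c_1\cup[\zeta^u]$ generates $H^3(G,\tmu)$. By Theorem \ref{thm:kummer}, $S(f,c)$ has the same order as $\Art([I])$.

We obtain such elements from polynomials $T^2-tT+m^n$, whose use in constructing ideal classes goes back to Nagell and Yamamoto (see \cite{Yam}). If $t,m\in O_k$ satisfy $t\equiv2$ and $m\equiv1$ mod $n^6$, then a root $a$ satisfies
\begin{equation}
\label{eq:close}
(a-1)^2=(t-2)a+(1-m^n)\equiv0\bmod n^6,
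\quad\text{so}\quad a\equiv1\bmod n^3.
\end{equation}
The trivial ray class of $k$ modulo $n^6$ contains infinitely many primes. Choose one, $\varpi O_k$ with $\varpi\equiv1$ mod $n^6$, whose residue field $\kappa$ has more than three elements. Let $w$ generate $\kappa^*$. Since $\tmu$ injects into $\kappa^*$, Kummer theory gives $[\kappa(w^{1/n}):\kappa]=n$.

For part (i), it suffices to find a suitable $F$ not contained in a given finite extension $E$ of $k$. Choose a prime $\fq\nmid n\varpi$ of $k$ which splits completely in $E$. By counting, the map $z\mapsto z+\varpi^n/z$ from $(O_k/\fq)^*$ to $O_k/\fq$ is not surjective. Choose $t\in O_k$ whose class mod $\fq$ lies outside its image, and such that $t\equiv2$ mod $n^6$ and $t\equiv w$ mod $\varpi$. Let $a$ and $a'$ be the roots of $T^2-tT+\varpi^n$, and put $F=k(a)$. The polynomial has no root mod $\fq$, so $F/k$ is quadratic and $F\not\subset E$.

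Modulo $\varpi$ the polynomial is $T(T-w)$. Hence $\varpi O_F=\fP\fP'$, where $(a,a')\equiv(0,w)$ mod $\fP$ and $(a,a')\equiv(w,0)$ mod $\fP'$. From $aa'=\varpi^n$ we get $aO_F=\fP^n$ and $F(a^{1/n})=F((a')^{1/n})$. The residue field of this extension above $\fP$ contains $w^{1/n}$, so the extension has degree $n$ and $\fP$ is inert in it. Together with \eqref{eq:close}, this gives \eqref{eq:conditions} with $I=\fP$, and $\Art([\fP])$ has order $n$. This proves (i).

For part (ii), choose $s\in O_k$ with $s\equiv2$ mod $n^6$ and $s\equiv w+w^{-1}$ mod $\varpi$. Let $\epsilon$ be a root of $T^2-sT+1$, and put $k'=k(\epsilon)$. Then $\epsilon$ is a unit, and $\epsilon\equiv1$ mod $n^3$ by \eqref{eq:close}. Since $w\ne w^{-1}$, a prime of $k'$ above $\varpi$ has residue field $\kappa$, and $\epsilon$ reduces there to $w^{\pm1}$. So $E_0=k'(\epsilon^{1/n})$ has degree $n$ over $k'$. Apply the construction of part (i) to $k'$, taking $E\supset E_0$. Each resulting quadratic extension $F$ of $k'$ is linearly disjoint from $E_0$. Thus \eqref{eq:conditions} also holds in $F$ for $a=\epsilon$ and $I=O_F$, and the corresponding surjection $f_1$ has $S(f_1,c)=0$. \qed

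\end{document}
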